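\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath}
\begin{document}
\newcommand{\bs}{\mathbf}
\newcommand{\bz}{\hat{\bs z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Oth}{\Omega_{th}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}}

\title{Exact Surface Impedance and Surface Spin Modes of Superconducting
Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly the surface impedance of a semi-infinite superconducting
ferromagnet in any uniformly magnetized Meissner state. The frequency, the
in-plane wave vector, and the spin stiffness are arbitrary, and the static
Meissner layer is taken into account. If the magnetization is normal to the
surface, exactly one surface wave lies below the bulk spectrum at every wave
vector. If it is parallel to the surface, the Meissner layer destroys the
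surface resonance above a critical field. This field is always opposite to the
magnetization, so that there is no resonance at zero field. For a soft spin
system at the critical field, the square-root onset of absorption turns into an
inverse square-root divergence, while a strong reversed field traps a ladder of
modes.
\end{abstract}
\maketitle

Superconductivity and ferromagnetism occur together in several uranium
compounds \cite{aoki} and europium pnictides \cite{stol}. In the Meissner state
of a superconducting ferromagnet (SCFM) the static moment is screened, and one
has to look for it in the spin dynamics. Ng and Varma \cite{NV} found that
screening can move the minimum of the spin-wave spectrum to a finite wave
vector. Braude and Sonin \cite{BS} solved the boundary problem and related the
propagation thresholds to square-root singularities of the surface impedance.
Their solution holds for normal incidence, with the magnetization normal to the
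surface.

The same authors derived the equations for a surface wave in this geometry and
solved them at small and at large wave vectors \cite{BS2}. Braude \cite{Br}
analyzed the associated pole of the impedance. He also obtained the impedance
for magnetization parallel to the surface, provided that an applied field
cancels the static induction. At any other field, including zero, there is a
Meissner layer, and the modes are no longer plane waves. He showed that this
layer acts as a barrier or a well, but treated it only for very low and very
high spin stiffness, leaving the general problem open. Related studies concern
waves on domain walls \cite{LS} and helical magnetic order \cite{Kosh}.

In this work we solve the boundary problem for all uniformly magnetized
Meissner states, at any stiffness and any in-plane wave vector. We then count
the surface modes below the propagation threshold. Without the Meissner layer
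there is exactly one, both for normal magnetization at any wave vector and for
any tilt of the easy axis at normal incidence. The layer changes this picture.
In the parallel geometry at normal incidence, the mode disappears before the
reversed field is reduced to zero, whatever the material parameters are. We find
the threshold singularity that accompanies this disappearance, and a lower bound
on the number of modes trapped by a strong reversed field.

We use the model of Ref.~\cite{BS} with an arbitrary easy axis $\bs n$. The
sample fills the region $z>0$, and its free energy density is
\begin{equation}
2\pi\alpha\left[M_\perp^2+l_d^2(\partial_iM_j)^2\right]
+\frac{A^2}{8\pi\lambda^2}+\frac{B^2}{8\pi}-\bs B\cdot\bs M .
\end{equation}
Here $|\bs M|=M_0$, $\bs A$ is the gauge-invariant vector potential, $\lambda$
is the London depth, $\alpha$ is the anisotropy parameter, and $l_d$ measures
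the spin stiffness. The subscripts $\perp$ and $t$ denote components transverse
to $\bs n$ and tangential to the surface. With $\bs M=M_0\bs n$, a tangential
applied field $\bs H$ produces the induction
$\bs B_0=(\bs H+4\pi M_0\bs n_t)e^{-z/\lambda}$. This state is in equilibrium
only if $\bs B_0$ exerts no torque, i.e.,
\begin{equation}
\bs B_0=4\pi M_0 f e^{-z/\lambda}\,\bs n .
\end{equation}
There are two possibilities. Either $\bs n$ is arbitrary and $f=0$, or $\bs n$
lies in the surface, $\bs H=H\bs n$, and $f=1+H/4\pi M_0$. In the latter case
zero applied field means $f=1$.

We measure lengths in units of $\lambda$, the dynamic magnetization
$\bs m\perp\bs n$ in $M_0$, the dynamic fields $\bs h$ and $\bs b$ in
$4\pi M_0$, and the vector potential $\bs a$ in $4\pi M_0\lambda$. Let
$\Omega=\omega/4\pi gM_0$, where $g$ is the gyromagnetic factor, and
$\eps=\sqrt\alpha\,l_d/\lambda$. For perturbations
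$\propto e^{i\bs q\cdot\bs r-i\omega t}$, with $\bs q$ along the surface, the
Landau-Lifshitz and London equations are
\begin{gather}
\left[(\alpha+fe^{-z}-\eps^2\nabla^2)\bs m-\bs b\right]_\perp
=\Omega\sigma\bs m,\label{LL}\\
\bs b=\bs h+\bs m=\nabla\times\bs a,\qquad \bs a=-\nabla\times\bs h,
\label{Lon}
\end{gather}
where $\sigma\bs m=-i\bs n\times\bs m$. The surface spins are free:
$\partial_z\bs m=0$ at $z=0$. The energy density of a perturbation is
proportional to
$(\alpha-1+fe^{-z})|\bs m|^2+\eps^2|\nabla\bs m|^2+|\bs h|^2+|\bs a|^2$.
We assume $\alpha>1$ and $\alpha-1+f>0$. Then the energy is positive and all
eigenfrequencies are real.

The impedance tensor is defined by $\bz\times\bs e=\zeta\bs h_t$ at $z=0$, where
$\bs e=i\omega\lambda\bs a/c$ is the electric field. Introducing
$\bs j=\bs a(0)\times\bz$, we write
\begin{equation}
\zeta=-i\frac{\omega\lambda}{c}\Lambda,\qquad
\bs j=\Lambda\bs h_t(0),\qquad Y=\Lambda^{-1}.
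\end{equation}

For a single exponential $e^{i\bs K\cdot\bs r}$, Eq.~(\ref{Lon}) gives
\begin{equation}
\bs h=-\frac{\bs m+\bs K(\bs K\cdot\bs m)}{w},\qquad
\bs a=\frac{i\bs K\times\bs m}{w},\label{ha}
\end{equation}
with $w=1+K^2$ and $K^2=\bs K\cdot\bs K$. Far from the surface Eq.~(\ref{LL})
becomes $D(\bs K)\bs m=0$, where
\begin{equation}
D\bs m=(\alpha-1+\eps^2K^2-\Omega\sigma)\bs m
+\frac{[\bs m+\bs K(\bs K\cdot\bs m)]_\perp}{w}.
\end{equation}
The determinant of this $2\times2$ matrix is $\Delta=d_1d_2-\Omega^2$, with
\begin{align}
d_1&=\alpha+\eps^2K^2-(\bs K\cdot\bs n)^2/w,\nonumber\\
d_2&=\alpha-1+\eps^2K^2+1/w .
\end{align}
For $\bs K=\bs q+k\bz$, the product $P=w^2\Delta$ is a polynomial of degree
eight in $k$. At $\im\Omega>0$ it has no real roots, and at imaginary $\Omega$
its coefficients are real. Hence it has four roots $k_1,\dots,k_4$ with
$\im k>0$ throughout the upper half-plane of $\Omega$. Real frequencies are
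obtained as $\Omega+i0$, which selects the waves carrying energy into the sample.

Now we turn to the Meissner layer. Multiplication by $e^{-z}$ only shifts $k$ by
$i$. Therefore, as in scattering by an exponential potential \cite{Newton}, each
root generates an exact solution
\begin{align}
\bs m&=\sum_{\nu=0}^\infty\bs m_\nu e^{i\bs K_\nu\cdot\bs r},\qquad
\bs K_\nu=\bs q+(k_l+i\nu)\bz,\nonumber\\
\bs m_\nu&=-fD(\bs K_\nu)^{-1}\bs m_{\nu-1},\qquad D(\bs K_0)\bs m_0=0 .
\label{series}
\end{align}
Its fields follow term by term from Eq.~(\ref{ha}). Since
$D(\bs K_\nu)=-\eps^2\nu^2+O(\nu)$, the terms are bounded by a power of $\nu$
times $(|f|/\eps^2)^\nu/(\nu!)^2$. Thus the series converges for all $f$ and
$\eps>0$, up to and including the surface. If $\bs n$ is orthogonal to both
$\bz$ and $\bs q$, one root has $w=0$. The corresponding solution is the
ordinary London wave with $\bs m=0$ and $\bs h\parallel\bs n$.

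Equations (\ref{LL}) and (\ref{Lon}) form a system of eighth order in $z$, and
the four solutions above span all those that decay. Let $U$ be the $4\times4$
matrix whose $l$th column consists of the two components of $\partial_z\bs m$
and the two components of $\bs h_t$ of the $l$th solution, at $z=0$. Let
$U^{(\mu\mu')}$ be the same matrix with the row $h_{\mu'}$ replaced by the
values of $j_\mu$. Imposing $\partial_z\bs m=0$ and using Cramer's rule, we
obtain
\begin{equation}
\zeta_{\mu\mu'}(\bs q,\omega)=-i\frac{\omega\lambda}{c}\,
\frac{\det U^{(\mu\mu')}}{\det U}.\label{main}
\end{equation}
The denominator is nonzero at $\im\Omega>0$, since otherwise there would be an
eigenmode with a complex frequency. At exceptional parameter values, where roots
coincide or a term of the series is singular, Eq.~(\ref{main}) is understood as
a limit.

Equation (\ref{main}) is the general solution. In order to find its
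singularities we use a second representation, valid if either $\bs n=\bz$ or
$q=0$. Take $\bs q=q\hat{\bs x}$ and $\bs n=(\sin\theta,0,\cos\theta)$, so that
$q\sin\theta=0$. Let $m_1$ and $m_2$ be the components along
$(\cos\theta,0,-\sin\theta)$ and $\hat{\bs y}$, and put $\kappa^2=1+q^2$ and
$\beta=\kappa^2\cos^2\theta$. Then $w=\kappa^2+k^2$, and
\begin{gather}
D=\begin{pmatrix}d_1&-i\Omega\\ i\Omega&d_2\end{pmatrix},\nonumber\\
d_1=\alpha-\cos^2\theta+\eps^2(w-1)+\beta/w,\label{d12}\\
d_2=\alpha-1+\eps^2(w-1)+1/w.\nonumber
\end{gather}
Equation (\ref{Lon}) yields $(\kappa^2-\partial_z^2)\bs h_t=-C\bs m$ with
$C=\diag(\kappa^2\cos\theta,1)$, and
$\bs j=-(\kappa^{-2}\partial_zh_x,\partial_zh_y)$ at $z=0$. Hence
\begin{equation}
\bs h_t=e^{-\kappa z}\diag(\kappa,\kappa^{-1})\,\bs j-CG\bs m .
\end{equation}
Here $G$ multiplies the cosine transform by $1/w$. Substituting
$b_1=m_1\cos^2\theta+h_x\cos\theta$ and $b_2=m_2+h_y$ into Eq.~(\ref{LL}), we
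find
\begin{equation}
(D+fe^{-z})\bs m=\kappa^{-1}e^{-\kappa z}C\bs j,\label{drive}
\end{equation}
where $D$ also acts on the cosine transform. This accounts for the free boundary
condition, in the same way as specular reflection is treated in metals
\cite{spec}.

We shall need an inequality for the bulk spectrum. Let $d_1d_2$ have a minimum
on $w\ge\kappa^2$ at $w_m=\kappa^2+k_m^2$. Bars will denote values at this
point, and $\Oth^2=\bar d_1\bar d_2$. Define
\begin{gather}
S=\bar d_1+\beta\bar d_2,\qquad T=\bar d_1+\bar d_2,\nonumber\\
N(w)=\bar d_2d_1+\bar d_1d_2-2\Oth^2 .
\end{gather}
The derivative of $d_1d_2$ at $w_m$ is $\delta=\eps^2T-S/w_m^2$. Either
$\delta=0$, or $\delta>0$ and $w_m=\kappa^2$. With $y=(w-w_m)/w_m$ and
$p=\eps^2ww_m$, Eq.~(\ref{d12}) gives at $\Omega=\Oth$
\begin{align}
N&=\delta\,(w-w_m)+Sy^2/w\ge0,\nonumber\\
\Delta&=N+y^2(p-\beta)(p-1)/w^2 .
\end{align}
Consequently,
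\begin{equation}
Sw\Delta-\beta N=(Sw-\beta)\,\delta\,(w-w_m)+Sy^2W,\label{ident}
\end{equation}
where $W=S+\eps^4ww_m^2-(1+\beta)\eps^2w_m$. The first term on the right is
nonnegative, because $Sw_m>2\beta$, and $w\ge w_m$ whenever $\delta\neq0$. In
the second term we substitute $S$ and use $\alpha>1$ and $w,w_m\ge\kappa^2\ge1$:
\begin{align}
W={}&(1+\beta)(\alpha-\eps^2)-\cos^2\theta-\beta+\frac{2\beta}{w_m}
+\eps^4ww_m^2\nonumber\\
>{}&(1-\eps^2+\eps^4)\sin^2\theta
+\beta\Big(\frac{2}{w_m}+\eps^4w_m^2-2\eps^2\Big).
\end{align}
Both brackets are positive, the last one since
$2/w_m+\eps^4w_m^2\ge2\sqrt2\,\eps^2$. Thus
\begin{equation}
Sw\Delta>\beta N\ge0\qquad(\Omega=\Oth,\ w\ne w_m).\label{ineq}
\end{equation}

In particular, the minimum is unique, and $\Oth$ is the propagation threshold.
As in Ref.~\cite{BS}, we call the spin system soft if $k_m>0$ and stiff
otherwise. At $q=0$ it is soft for $\eps^2<(1+\cos^2\theta)/2$. By
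Eq.~(\ref{ident}) the minimum is quadratic in $k$, except at the marginal
stiffness where $\delta=k_m=0$. We exclude that single value whenever we expand
in $\tau=\sqrt{\Oth-\Omega}$. The polarization of the threshold wave is
$\xi=(\bar d_2^{\,1/2},-i\bar d_1^{\,1/2})/\sqrt T$.

Three cases should now be distinguished, according to the static induction.

1. No Meissner layer: $f=0$. The cosine transform of
$\kappa^{-1}e^{-\kappa z}$ is $1/w$, so that Eq.~(\ref{drive}) gives
\begin{equation}
Y=\diag(\kappa,\kappa^{-1})-\frac2\pi\int_0^\infty\frac{\rd k}{w^2}\,
CD^{-1}C .\label{Y}
\end{equation}
For $\cos\theta\ne0$ the residue at $w=0$ cancels the first term, leaving
\begin{equation}
Y=-2i\sum_{l=1}^4\frac{C\,\mathrm{adj}D(k_l)\,C}{P'(k_l)} ,
\end{equation}
where $\mathrm{adj}D=\Delta D^{-1}$. At $\theta=q=0$ only two roots contribute
for each circular polarization, and we recover the result of Ref.~\cite{BS},
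$\zeta=-(\omega\lambda/c)k_1k_2(k_1+k_2)/(1+k_1^2+k_1k_2+k_2^2)$.

In a surface wave the vacuum field derives from a potential
$\propto e^{iqx+qz}$. Together with $b_z(0)=iqj_x$, this requires $h_y(0)=0$ and
$h_x(0)=-qj_x$. Hence the exact dispersion relation is
\begin{equation}
\det Y_q=0,\qquad Y_q=Y+\diag(q,0).\label{sw}
\end{equation}
At $q=0$ it gives the poles of $\zeta$. No mode below the threshold is missed,
since $\bs j=0$ implies $\bs m=0$ there.

Let us count the roots of Eq.~(\ref{sw}) at $0\le\Omega<\Oth$. In this interval
$D$ is positive and linear in $\Omega$. Therefore $v^\dagger D^{-1}v$ is convex
in $\Omega$ for any vector $v$, and the lower eigenvalue of the Hermitian matrix
$Y_q$ is concave. It is positive at $\Omega=0$, because $d_1>\beta/w$,
$d_2>1/w$, and $(2/\pi)\int_0^\infty\rd k/w=1/\kappa$. It tends to $-\infty$ at
$\Oth$, where the integral for $Y_{yy}$ diverges. So it vanishes exactly once.

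The upper eigenvalue never vanishes. For $\cos\theta=0$ this follows from
$Y_{xx}=1$. Otherwise take $v=(\bar d_1^{\,1/2},i\bar d_2^{\,1/2})$, which is
orthogonal to $\xi$. The quantity $v^\dagger D^{-1}v$ equals
$\bar d_1/d_1+\bar d_2/d_2$ at $\Omega=0$ and $N/\Delta$ at $\Omega=\Oth$. Both
values are smaller than $Sw/\beta$, the second one by Eq.~(\ref{ineq}).
Convexity extends this bound to the whole interval. For $\bs j_*=C^{-1}v$ we then
obtain
\begin{equation}
\bs j_*^\dagger Y\bs j_*=\frac2\pi\int_0^\infty\frac{\rd k}{w^2}
\left(\frac{Sw}{\beta}-v^\dagger D^{-1}v\right)>0 .\label{pos}
\end{equation}
Thus {\em exactly one} surface mode lies below the threshold. This holds for all
$\alpha>1$ and $\eps>0$, for every $q$ in the perpendicular geometry and for
every $\theta$ at $q=0$. In particular, the two asymptotic solutions of
Ref.~\cite{BS2} belong to a single branch, which does not touch the continuum
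between them.

Near the threshold, $Y=-\eta\eta^\dagger/\tau+O(1)$ with $\eta\propto C\xi$.
Since $\bs j_*$ is orthogonal to $\eta$ and Eq.~(\ref{pos}) remains strict at
$\Oth$, the inverse matrix is finite, and
$\eta^\dagger\Lambda\eta=-\tau+O(\tau^2)$. Hence the impedance vanishes at the
threshold for the polarization $\bs h_t\propto C\xi$, in general elliptical. The
absorption for this polarization starts as $\sqrt{\omega-\omega_{th}}$.

2. Induction along the magnetization: $f>0$. From now on $\theta=\pi/2$ and
$q=0$. Only $h_y$ couples to the spins, and $Y$ and $\zeta$ will denote the $yy$
components. With $u=e^{-z}\hat{\bs y}$ and the scalar product on $z>0$,
Eq.~(\ref{drive}) gives
\begin{equation}
Y=1-\langle u,(D+fe^{-z})^{-1}u\rangle .
\end{equation}
Below the threshold the surface modes are again the zeros of $Y$. This function
is concave in $\Omega$, increases with $f$, and is positive at $\Omega=0$. So
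there is one mode if $Y_0=Y(\Oth)$ is negative, and none otherwise.

Introduce the positive operator $R=e^{-z/2}D^{-1}e^{-z/2}$ and the unit vector
$\chi=e^{-z/2}\hat{\bs y}$. Then $Y=1-\langle\chi,R(1+fR)^{-1}\chi\rangle$, or
\begin{equation}
fY=f-1+\langle\chi,(1+fR)^{-1}\chi\rangle .\label{fY}
\end{equation}
The last term is positive. Therefore {\em there is no surface resonance below
the threshold at $H\ge0$}, for any anisotropy and stiffness.

To locate the field at which the resonance disappears, we separate the singular
part of $R$, as is done for weakly bound states in one dimension \cite{Simon}.
The kernel of $D^{-1}$ is
\begin{equation}
\int_{-\infty}^\infty\frac{\rd k}{2\pi}
\left[e^{ik|z-z'|}+e^{ik(z+z')}\right]D(k)^{-1}.\label{kernel}
\end{equation}
The poles approaching $\pm k_m$ are analytic in $\tau$, and their residues have
simple poles at $\tau=0$. The other poles stay away from the real axis. The
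factor $e^{-(z+z')/2}$ in $R$ suppresses the growth $e^{O(\tau)(z+z')}$ of the
kernel at small complex $\tau$. Hence
\begin{equation}
R=\frac{|\varphi\rangle\langle\varphi|}{\tau}+R_1(\tau),\qquad
\varphi\propto\xi\,e^{-z/2}\cos k_mz,\label{R}
\end{equation}
where $R_1$ is bounded and analytic near $\tau=0$.

Let $\Pi$ be the projector orthogonal to $\varphi$. The operator
$R_\Pi=\Pi R_1(0)\Pi$ is nonnegative, being the limit of $\Pi R\Pi$. Block
inversion then shows that $(1+fR)^{-1}$ is analytic in $f>0$ and in $\tau$ near
zero, and equals $\Pi(1+fR_\Pi)^{-1}\Pi$ at $\tau=0$. Thus at the threshold the
last term of Eq.~(\ref{fY}) is strictly positive and does not exceed
$\|\Pi\chi\|^2=1-f_*$, where
\begin{equation}
f_*=\frac{|\langle\varphi,\chi\rangle|^2}{\|\varphi\|^2}
=\frac{\rho\,(1+4k_m^2)}{(1+2k_m^2)(1+k_m^2)^2}<1
\end{equation}
and $\rho=|\xi_2|^2=\bar d_1/T$. So $Y_0<0$ for $f<f_*$ and $Y_0>0$ for
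$f\ge1$. Being monotonic and analytic, $Y_0(f)$ has a single zero $f_c$. The
resonance exists for $0\le f<f_c$ and is absent for $f\ge f_c$. The critical
field $H_c=4\pi M_0(f_c-1)$ is given by the pole of Eq.~(\ref{main}) at
$\Omega=\Oth$, and it obeys
\begin{equation}
-4\pi M_0(1-f_*)\le H_c<0 .
\end{equation}
In a stiff system $f_*=1/2$, so that $H_c\ge-2\pi M_0$.

The layer also changes the threshold singularity. Now $Y_0$ is finite, and
$\zeta$ no longer vanishes at $\Oth$. We have $Y=Y_0+Y_1\tau+O(\tau^2)$ with
real coefficients, and $\tau=-i\sqrt{\Omega-\Oth}$ above the threshold. For
$Y_1\ne0$ this yields
\begin{equation}
\re\zeta\simeq\frac{\omega\lambda}{c}\,
\frac{Y_1\sqrt{\Omega-\Oth}}{Y_0^2+Y_1^2(\Omega-\Oth)} .\label{edge}
\end{equation}
Away from $H_c$ the square-root onset survives. At $H=H_c$ the absorption
{\em diverges} as $(\omega-\omega_{th})^{-1/2}$.

In a soft system $Y_1>0$ for all $f>0$. To see this, set $j_y=1$, so that
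$\bs m=D^{-1}e^{-z/2}(1+fR)^{-1}\chi$. By Eq.~(\ref{kernel}) the amplitudes of
the two outgoing waves have finite limits at $\tau=0$, because $(1+fR)^{-1}\chi$
is orthogonal to $\varphi$ there. These waves carry away the absorbed power,
which is $\propto-\im Y$, with group velocities $\propto\sqrt{\Omega-\Oth}$.
Hence $Y_1$ is a positive multiple of the sum of their squared amplitudes at the
threshold. If $Y_1=0$, the threshold solution must be the single series
(\ref{series}) built on the remaining, evanescent, spin wave.

At the threshold $w\Delta=\eps^4(w-w_m)^2(w-w_3)$, and setting $w=0$ gives
$w_3=-(\alpha-\eps^2)/\eps^4w_m^2<0$. The condition $\delta=0$ means that
$\eps^2w_m^2=\rho<1$, so $d_1(w_3)=(\alpha-\eps^2)(1-1/\rho)<0$. Then
$d_1<0$, $\Delta\ge0$, and therefore $d_2<0$ for all $w\le w_3$. In the
variables $(m_1,-im_2)$, both the null vector $(\Omega,-d_1)$ at $w_3$ and the
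matrix
\begin{equation}
-D^{-1}=\frac1\Delta\begin{pmatrix}-d_2&\Omega\\ \Omega&-d_1\end{pmatrix}
\end{equation}
at $w<w_3$ have positive entries. Thus all terms of the series are positive
decaying exponentials, and their sum cannot satisfy $\partial_z\bs m=0$. This
proves $Y_1>0$.

In a stiff system $Y_1>0$ at small $f$, where the first term of Eq.~(\ref{R})
dominates. By analyticity it can vanish only at isolated values of $f$. We have
not excluded that $f_c$ is accidentally one of them.

3. Reversed induction: $f<0$. The layer is now a well. For a surface mode
$h_y(0)=0$, i.e., $j_y=\langle u,\bs m\rangle$. Since the energy is positive,
the min-max principle applies. The number ${\cal N}$ of modes below $\Oth$ is
the largest dimension of a space on which the form $Q$ of the operator
$D+fe^{-z}-|u\rangle\langle u|$, taken at $\Omega=\Oth$, is negative. Comparison
with $f=0$ shows that ${\cal N}\ge1$.

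For $\bs m=\xi\psi(z)$, using $D(k_m)\xi=0$, we find
\begin{align}
Q={}&\int_0^\infty\left(\eps^2|\psi'|^2-|f|e^{-z}|\psi|^2\right)\rd z
\nonumber\\
&+\rho\langle\psi,G_s\psi\rangle-(\eps^2k_m^2+\rho/w_m)\|\psi\|^2,\label{Q}
\end{align}
where $G_s$ multiplies the sine transform by $1/(1+k^2)$. Suppose that
$X=2\sqrt{|f|}/\eps>1$, and let $\psi$ vanish outside $0<z<Z=2\ln X$. Cover this
interval by cells of length $\pi/\sqrt{w_m}$, and require that $\psi$ have zero
mean in each cell. Then $\Psi(z)=\int_z^\infty\psi\,\rd z'$ vanishes at the ends
of all cells, and
$\langle\psi,G_s\psi\rangle\le\|\Psi\|^2\le\|\psi\|^2/w_m$. Thus the second line
of Eq.~(\ref{Q}) is nonpositive, at the cost of at most $Z\sqrt{w_m}/\pi+1$
constraints.

The first line describes a particle in an exponential well. Its zero-energy
solutions are cylinder functions of order zero in the variable $Xe^{-z/2}$,
which runs from 1 to $X$. Their zeros are less than $\pi$ apart, so by Sturm's
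theorem there are more than $(X-1)/\pi-1$ negative levels. Subtracting the
constraints, we obtain
\begin{equation}
{\cal N}>\frac{X-2\sqrt{w_m}\,\ln X}{\pi}-3 .
\end{equation}
Since $w_m\le\max(1,1/\eps)$, this bound grows as $2\sqrt{|f|}/\pi\eps$ at low
stiffness. For example, at $\eps=0.01$ and $f=-1$ (with $\alpha>2$) the layer
holds at least 27 modes, compared with one at $f=0$.

The solution (\ref{main}) also admits losses and pinning. Gilbert damping with
constant $\alpha_G$ replaces $\alpha$ by $\alpha-i\alpha_G\Omega$ in $D$. Normal
currents introduce the complex penetration depth of Ref.~\cite{BS} into the
dynamic London equation, while the static layer keeps its real thickness.
Surface pinning replaces $\partial_z\bs m$ by $\partial_z\bs m-k_s\bs m$ in the
matrices $U$. The mode counts above refer to the lossless system with free
surface spins, in the geometries stated.

We have neglected displacement currents. They modify the surface wave near the
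light line, and plasmons terminate it at the plasma frequency \cite{BS2}. We
have also assumed that vortices do not enter the sample. A tilted easy axis in
an uncompensated field leads to a nonuniform equilibrium, which is not covered
by our solution.

In conclusion, we have obtained the impedance tensor of a SCFM for all uniformly
magnetized Meissner states, without restrictions on the spin stiffness or the
in-plane wave vector. In the perpendicular geometry there is one and only one
surface branch below the bulk spectrum. In the parallel geometry the number of
surface modes is controlled by the applied field. It is zero at $H=0$, becomes
one below a negative critical field, and can be large when the induction in the
Meissner layer is reversed. In a soft spin system the critical field is marked
by a divergence of the absorption at the spin-wave threshold, which can be
sought in a field sweep of the microwave response.

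\end{document}
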